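\documentclass[DIV=12]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Consistent $k$-Clustering from Separated Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much machinery is needed to keep a good $k$-median solution for a growing point set while rarely moving its centers?

Fichtenberger, Lattanzi, Norouzi-Fard and Svensson proved that, in any metric, a constant approximation can be maintained with $k\cdot\mathrm{polylog}(n,\Delta)$ center changes, where $n$ is the number of points and $\Delta$ is the aspect ratio. Their proof combines a randomized sketch, linear programming and a multi-scale notion of robust centers. We give a short proof that uses only the triangle inequality and counting. The algorithm stores $k$ far-apart balls and updates them by a single swap rule. It is deterministic, runs in polynomial time, maintains a $133$-approximation and changes $O(k\log n\log(n\Delta))$ centers in total.
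\end{abstract}

\section{Introduction}

In the $k$-median problem one chooses $k$ centers among the points of a metric space so as to minimize the total distance from the points to their nearest centers. When the points arrive over time, it is desirable that the solution be good at every moment and also \emph{consistent}, meaning that few centers are changed over the whole stream.

Lattanzi and Vassilvitskii~\cite{LV} introduced this problem. They maintained a constant approximation with $k^2\cdot\mathrm{polylog}(n,\Delta)$ changes, and showed that $\Omega(k\log(n/k)+k\log(\Delta/k))$ changes are needed. Guo, Kulkarni, Li and Xian~\cite{GKLX} obtained $O(k^2\log n\log(n\Delta))$ changes by deterministic local search.

The dependence on $k$ was settled by Fichtenberger, Lattanzi, Norouzi-Fard and Svensson~\cite{FLNS}, whose randomized algorithm makes $k\cdot\mathrm{polylog}(n,\Delta)$ changes. It compresses the stream with a version of Meyerson's sketch~\cite{Meyerson} and cuts it into phases and epochs. In each epoch it uses linear programs to drop and swap centers, and then repairs the centers so that they are \emph{robust} at every distance scale. Chan, Jiang, Wu and Zhao~\cite{CJWZ} later improved the ratio to $(1+\varepsilon)\alpha^2$, given an offline $\alpha$-approximation algorithm. Bhattacharya, Costa and Farokhnejad~\cite{BCF} and Fan~\cite{Fan} extended the robust-center method to deletions, with fast updates.

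\paragraph{Our Results.}
We give an elementary proof of the theorem of~\cite{FLNS}, in a stronger form: the algorithm is deterministic and makes $O(k\log n\log(n\Delta))$ changes. There is no sketch or coreset, no linear program, no offline $k$-median subroutine, and there are no epochs or robust centers. Each center is computed once, from a fixed set of points, and is never repaired. The proof does not rely on any outside result.

\paragraph{Extensions to Other Problems.}
The same argument handles sums of $z$-th powers of distances, and in particular metric $k$-means. The few changes needed are listed in Section~\ref{sec:together}. We do not treat deletions or optimize the running time.

\paragraph{Further related works.}
Several of our ingredients are borrowed. Giving each point the radius at which its ball reaches a prescribed value, and selecting far-apart balls, goes back to Mettu and Plaxton~\cite{MP}. So does charging the optimum for disjoint balls that it misses. Measuring a ball by its radius times its number of points follows~\cite{BCIS,DS}. A threshold that doubles once enough separated objects are found is the idea of the incremental $k$-center algorithm of Charikar, Chekuri, Feder and Motwani~\cite{CCFM}. Our division of the optimal centers into matched and unmatched ones parallels the well-separated pairs of~\cite{FLNS}, and the way we count them is familiar from local search~\cite{Arya}.

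The closest online algorithm we know is that of Moseley, Newman and Pruhs~\cite{MNP}, which maintains pivots whose separation depends on the number of points near them. It addresses a different problem, with irrevocable cluster labels and a given cost budget, and its ratio is exponential in $k$. What we add is a swap rule that keeps exactly $k$ balls separated with no loss in the constants, and a proof that these balls already give a constant approximation.

\section{Overview of the Approach}

We begin with a lower bound. Suppose that a ball of radius $r$ holds $w$ points, and call $rw$ its value. A solution with no center in the concentric ball of radius $2r$ pays at least $rw$ for these points. The algorithm stores $k$ far-apart balls, each of value $\lambda/2$ or $\lambda$ for a growing threshold $\lambda$. If the optimum misses $m$ of them, it costs at least $m\lambda/2$. We can therefore afford to lose $O(\lambda)$ on each of $O(m)$ optimal clusters.

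The upper bound comes from maximality. Around every point we form a ball of value $\lambda$, and we swap it in unless some nearby stored ball has a comparable or smaller radius. When no swap applies, every optimal cluster is served within a constant factor plus an additive $O(\lambda)$.

We cannot pay this additive term $k$ times, since $k\lambda$ may be far larger than the optimum. However, all but $2m$ optimal centers are alone in the vicinity of a stored ball, and for them the additive term disappears. Indeed, unless the cluster of such a center costs $\Omega(\lambda)$ anyway, maximality forces the ball to hold at least a constant times as many points as the cluster. The best center for the stored points is then good for the whole cluster. This observation takes the place of robust centers.

Consistency is almost immediate. A swap either doubles the value of a stored ball, or keeps its value and at least quadruples its number of points.

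\paragraph{Roadmap.}
Section~\ref{sec:prelim} states the theorem. Section~\ref{sec:witnesses} defines the stored balls, which we call witnesses, and Section~\ref{sec:algorithm} gives the algorithm. Sections~\ref{sec:changes} and~\ref{sec:cost} bound the number of changes and the cost, and Section~\ref{sec:together} concludes.

\section{Preliminaries and Statement of the Main Result}\label{sec:prelim}

Points $\sigma_1,\dots,\sigma_n$ of a metric space arrive one at a time, and $P_i=\{\sigma_1,\dots,\sigma_i\}$. Points at the same location are allowed and are counted separately. As in~\cite{FLNS}, we have a distance oracle, and distances are scaled so that the non-zero ones lie in $[1,\Delta]$. We write $P$ for the current point set, and put
\[
\Ball(x,r)=\{p\in P:\dist(p,x)\le r\},\qquad
\cost(\cU,Q)=\sum_{p\in Q}\dist(p,\cU),
\]
where $\dist(p,\cU)=\min_{u\in\cU}\dist(p,u)$. We abbreviate $\cost(\{u\},Q)$ to $\cost(u,Q)$. Finally, $\OPT(P)$ is the minimum of $\cost(\cV,P)$ over the sets $\cV\subseteq P$ of at most $k$ centers.

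\begin{theorem}\label{thm:main}
There is a deterministic online algorithm, running in time polynomial in $n$ and $\log\Delta$, that after the $i$-th insertion outputs a set $\cU_i\subseteq P_i$ of at most $k$ centers such that
\begin{enumerate}
\item $\cost(\cU_i,P_i)\le 133\cdot\OPT(P_i)$ for every $1\le i\le n$, and
\item $\displaystyle\sum_{1\le i<n}|\cU_{i+1}\setminus\cU_i|\le k\,\bigl(1+\log_4 n\bigr)\bigl(1+\log_2(10n\Delta)\bigr)$.
\end{enumerate}
The algorithm does not need to know $n$ or $\Delta$.
\end{theorem}

\section{Witnesses}\label{sec:witnesses}

\begin{definition}
A \emph{witness} $A$ consists of a point $x_A\in P$, a radius $r_A>0$ and a non-empty set $W_A\subseteq\Ball(x_A,r_A)$. Its \emph{value} is $\val(A)=r_A|W_A|$, and its \emph{territory} is $\Ball(x_A,2r_A)$. Its \emph{center} $c_A$ is a point $c\in W_A$ that minimizes $\cost(c,W_A)$.
\end{definition}

The set $W_A$ and the center $c_A$ are fixed when $A$ is created. They are not affected by later insertions.

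\begin{definition}
Let $D(r,s)=3\,(r+s+\min\{r,s\})$. Two witnesses $A$ and $B$ \emph{conflict} if $\dist(x_A,x_B)\le D(r_A,r_B)$.
\end{definition}

The term $\min\{r,s\}$ is there for part (b) of the next lemma, which will let us insert a witness by removing only one other.

\begin{lemma}\label{lem:conflict}
Let $A$ and $B$ be witnesses that do not conflict, and let $X$ be a witness with $4r_X\le r_A$.
\begin{enumerate}
\item[(a)] The territories of $A$ and $B$ are disjoint.
\item[(b)] If also $4r_X\le r_B$, then $X$ does not conflict with both $A$ and $B$.
\item[(c)] If $x_X$ lies in the territory of $A$, then $X$ does not conflict with $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $\dist(x_A,x_B)>2r_A+2r_B$. For (b), two conflicts would give
\[
\dist(x_A,x_B)\le(3r_A+6r_X)+(3r_B+6r_X)=3(r_A+r_B+4r_X)\le D(r_A,r_B),
\]
a contradiction. For (c), note that $D(r_A,r_B)-D(r_X,r_B)\ge3(r_A-r_X)\ge2r_A$. Hence
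\[
\dist(x_X,x_B)\ge\dist(x_A,x_B)-2r_A>D(r_A,r_B)-2r_A\ge D(r_X,r_B).\qedhere
\]
\end{proof}

The second lemma compares the center of a witness with the centers of an arbitrary solution.

\begin{lemma}\label{lem:center}
If $v$ is the only point of a set $\cV\subseteq P$ in the territory of $A$, then
\[
|W_A|\cdot\dist(v,c_A)\le9\cdot\cost(\cV,W_A).
\]
\end{lemma}
\begin{proof}
Every $p\in W_A$ is within distance $3r_A$ of $v$, and at distance more than $r_A$ from the rest of $\cV$. So $\dist(p,v)\le3\,\dist(p,\cV)$, and thus $\cost(v,W_A)\le3\,\cost(\cV,W_A)$.

Let $q$ be a point of $W_A$ nearest to $v$. Then $\dist(p,q)\le2\,\dist(p,v)$ for all $p\in W_A$, so $\cost(c_A,W_A)\le\cost(q,W_A)\le2\,\cost(v,W_A)$. Summing $\dist(v,c_A)\le\dist(v,p)+\dist(p,c_A)$ over $p\in W_A$ now gives
\[
|W_A|\cdot\dist(v,c_A)\le3\,\cost(v,W_A)\le9\,\cost(\cV,W_A).\qedhere
\]
\end{proof}

\section{Description of the Algorithm}\label{sec:algorithm}

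The algorithm has $k$ slots, initially empty, each of which can store one witness. Once all slots are full, $\lambda$ always denotes \emph{twice the smallest value of a stored witness}.

\begin{definition}
For $x\in P$, let $w(x)$ be the largest integer $w\ge1$ with $|\Ball(x,\lambda/w)|\ge w$. It exists because $w=1$ qualifies and $P$ is finite. Put $r(x)=\lambda/w(x)$. The \emph{candidate at $x$} is the witness formed by the point $x$, the radius $r(x)$ and any $w(x)$ points of $\Ball(x,r(x))$. Its value is exactly $\lambda$.

A stored witness $A$ \emph{blocks} a candidate $X$ if they conflict and $r_A<4r_X$.
\end{definition}

Candidates always refer to the current $P$ and $\lambda$. When $\sigma_i$ arrives, the algorithm does the following.

\paragraph{Step 1: Filling a Slot.}
If there is an empty slot and no earlier point has the location of $\sigma_i$, store in that slot the witness with point $\sigma_i$, radius $1/10$ and set $\{\sigma_i\}$.

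\paragraph{Step 2: Swapping.}
If all slots are full, repeat the following while some candidate $X$ is not blocked. If $X$ conflicts with a stored witness, replace that witness by $X$. Otherwise, replace a stored witness of smallest value by $X$.

\paragraph{Step 3: Reporting.}
Output the set $\cU_i$ of centers of the stored witnesses.

\begin{lemma}\label{lem:invariants}
Whenever all slots are full,
\begin{enumerate}
\item[(a)] no two stored witnesses conflict,
\item[(b)] every stored witness has value $\lambda/2$ or $\lambda$, and
\item[(c)] every stored witness has radius at most $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The witnesses of Step 1 satisfy all three properties, since $D(1/10,1/10)<1$. Suppose that the properties hold, and that an unblocked candidate $X$ replaces $A$.

Every stored witness in conflict with $X$ has radius at least $4r_X$. By Lemma~\ref{lem:conflict}(b) there is at most one such witness, and if there is one it is removed. This preserves (a). After the swap, either some value is still $\lambda/2$ and the threshold is unchanged, or all values equal $\lambda$ and the threshold doubles. This preserves (b). Finally, if $X$ conflicts with $A$ then $r_X\le r_A/4$, and otherwise $r_X<\dist(x_X,x_A)\le\Delta$. This preserves (c).
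\end{proof}

\section{Bounding the Number of Changes}\label{sec:changes}

\begin{theorem}\label{thm:changes}
Over the whole stream, each slot stores at most $(1+\log_4n)(1+\log_2(10n\Delta))$ witnesses. In particular, Step 2 always terminates.
\end{theorem}
\begin{proof}
Suppose that $X$ replaces $A$, and recall that $\val(X)=\lambda$. If $\val(A)=\lambda/2$, the value in the slot doubles. Otherwise $\val(A)=\lambda$, so $A$ does not have the smallest value and was removed because it conflicts with $X$. As $A$ does not block $X$, we have $r_A\ge4r_X$, and therefore $|W_X|\ge4|W_A|$.

The value in a slot starts at $1/10$ and never exceeds $n\Delta$, by Lemma~\ref{lem:invariants}(c). So the slot sees at most $1+\log_2(10n\Delta)$ different values. While its value stays the same, each swap at least quadruples a set size that lies between $1$ and $n$. So it stores at most $1+\log_4n$ witnesses of each value.
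\end{proof}

\section{Cost Analysis of the Algorithm}\label{sec:cost}

\begin{theorem}\label{thm:cost}
Every output $\cU$ satisfies $\cost(\cU,P)\le133\cdot\OPT(P)$ for the current point set $P$.
\end{theorem}

If some slot is empty, every location of $P$ has a center and the cost is zero. So assume that all slots are full. Since Step 2 has ended, every candidate is blocked. By Lemmas~\ref{lem:invariants}(a) and~\ref{lem:conflict}(a), the $k$ stored witnesses have disjoint territories, and hence disjoint sets $W_A$.

Fix an optimal solution $\cV\subseteq P$ and assign each point to a nearest center of $\cV$. For $v\in\cV$, let $N_v$ be the number of points assigned to $v$ and let $C_v$ be their total distance to $v$.

\begin{definition}
A center $v\in\cV$ is \emph{matched} to a stored witness $A$ if it is the only point of $\cV$ in the territory of $A$. We let $\cE$ be the set of stored witnesses whose territory contains no point of $\cV$.
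\end{definition}

We need two lemmas, which are proved in the subsections below.

\begin{lemma}\label{lem:count}
The number $u$ of unmatched centers of $\cV$ satisfies $u\lambda\le4\sum_{A\in\cE}\cost(\cV,W_A)$.
\end{lemma}

\begin{lemma}\label{lem:cluster}
Let $v\in\cV$.
\begin{enumerate}
\item[(a)] We always have $N_v\cdot\dist(v,\cU)\le44\,C_v+22\,\lambda$.
\item[(b)] If $v$ is matched to $A$, then $N_v\cdot\dist(v,\cU)\le24\,C_v+72\,\cost(\cV,W_A)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Apply Lemma~\ref{lem:cluster}(a) to the unmatched centers and Lemma~\ref{lem:cluster}(b) to the matched ones. The latter are matched to distinct witnesses outside $\cE$. Together with Lemma~\ref{lem:count}, this gives
\[
\sum_{v\in\cV}N_v\,\dist(v,\cU)\le44\sum_{v\in\cV}C_v+88\sum_{A\in\cE}\cost(\cV,W_A)+72\sum_{A\notin\cE}\cost(\cV,W_A).
\]
We have $\sum_vC_v=\OPT(P)$, and $\sum_A\cost(\cV,W_A)\le\OPT(P)$ because the sets $W_A$ are disjoint. So the right-hand side is at most $132\cdot\OPT(P)$. By the triangle inequality,
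\[
\cost(\cU,P)\le\sum_{v\in\cV}\bigl(C_v+N_v\,\dist(v,\cU)\bigr)\le133\cdot\OPT(P).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:count}: Counting the Unmatched Centers}

Let $a$ be the number of territories with exactly one point of $\cV$, and let $b$ be the number with at least two. The $k$ territories are disjoint, so $a+2b\le|\cV|\le k=a+b+|\cE|$. Thus $b\le|\cE|$, and
\[
u=|\cV|-a\le b+|\cE|\le2|\cE|.
\]
If $A\in\cE$, every point of $W_A$ is at distance more than $r_A$ from $\cV$, so $\cost(\cV,W_A)\ge\val(A)\ge\lambda/2$. Therefore $u\lambda\le2|\cE|\lambda\le4\sum_{A\in\cE}\cost(\cV,W_A)$.\qed

\subsection{Proof of Lemma~\ref{lem:cluster}: The Cost of One Optimal Cluster}

Let $X$ be the candidate at $v$, and write $w=w(v)$ and $r=r(v)=\lambda/w$. By the maximality of $w$, at most $w$ points lie within distance $\lambda/(w+1)$ of $v$, and $\lambda/(w+1)\ge r/2$. Hence $C_v\ge(N_v-w)\,r/2$, that is,
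\begin{equation}\label{eq:radius}
N_v\,r\le\lambda+2C_v.
\end{equation}

\emph{Part (a).} Some stored witness $B$ blocks $X$, so $r_B<4r$ and $\dist(v,x_B)\le D(r,4r)=18r$. Thus $\dist(v,\cU)\le\dist(v,c_B)\le18r+r_B\le22r$, and \eqref{eq:radius} gives the claim.

\emph{Part (b).} We first show that $r_A<4r$. If not, $A$ does not block $X$. Since $v$ lies in the territory of $A$, Lemma~\ref{lem:conflict}(c) shows that no other stored witness conflicts with $X$. Then $X$ is not blocked, a contradiction.

Let $\delta=\dist(v,c_A)$. Since $\delta\le3r_A$, we have $\delta/r\le12$. Since $\lambda\le2\,\val(A)=2r_A|W_A|$, we have $\lambda/r\le8|W_A|$. By \eqref{eq:radius} and Lemma~\ref{lem:center},
\[
N_v\,\dist(v,\cU)\le N_v\,\delta\le(\lambda+2C_v)\,\frac{\delta}{r}\le8|W_A|\,\delta+24\,C_v\le72\,\cost(\cV,W_A)+24\,C_v.
\]
This proves the lemma.\qed

\section{Putting the Pieces Together}\label{sec:together}

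\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $k$ slots, so $|\cU_i|\le k$, and Theorem~\ref{thm:cost} gives the first property. Every point of $\cU_{i+1}\setminus\cU_i$ is the center of a witness that was stored during insertion $i+1$, so Theorem~\ref{thm:changes} gives the second. The condition of Step 2 is tested at most once per insertion plus once per swap. Each test, like the computation of a center, takes time polynomial in $n$. No step refers to $n$ or $\Delta$.
\end{proof}

\paragraph{Powers of Distances.}
Fix $z\ge1$ and let the objective sum the $z$-th powers of the distances. Put $\val(A)=r_A^z|W_A|$, and use the radius $(\lambda/w)^{1/z}$ in place of $\lambda/w$ when forming candidates. Conflicts, blocking and the centers $c_A$ are defined as before.

Values now lie between $10^{-z}$ and $n\Delta^z$, so Section~\ref{sec:changes} gives $O(zk\log n\log(n\Delta))$ changes. With $\cost$ and $C_v$ referring to the new objective, Lemma~\ref{lem:count} is unchanged and \eqref{eq:radius} becomes $N_vr^z\le\lambda+2C_v$. Jensen's inequality turns Lemma~\ref{lem:center} into $|W_A|\,\dist(v,c_A)^z\le9^z\cost(\cV,W_A)$. The proof of Lemma~\ref{lem:cluster} then bounds $N_v\,\dist(v,\cU)^z$ by $22^z(\lambda+2C_v)$ in part (a), and by $2\cdot12^zC_v+2\cdot36^z\cost(\cV,W_A)$ in part (b). Summing as before and using $(s+t)^z\le2^{z-1}(s^z+t^z)$ gives the approximation ratio $2^{O(z)}$.

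\begin{thebibliography}{99}

\bibitem{Arya}
V.~Arya, N.~Garg, R.~Khandekar, A.~Meyerson, K.~Munagala, and V.~Pandit.
Local search heuristics for $k$-median and facility location problems.
\emph{SIAM J. Comput.}, 33(3):544--562, 2004.

\bibitem{BCIS}
M.~B\u{a}doiu, A.~Czumaj, P.~Indyk, and C.~Sohler.
Facility location in sublinear time.
In \emph{ICALP}, 2005.

\bibitem{BCF}
S.~Bhattacharya, M.~Costa, and E.~Farokhnejad.
Fully dynamic $k$-median with near-optimal update time and recourse.
In \emph{STOC}, 2025. arXiv:2411.03121.

\bibitem{CJWZ}
T-H.~H. Chan, S.~H.-C. Jiang, T.~Wu, and M.~Zhao.
Online clustering with nearly optimal consistency.
In \emph{ICLR}, 2025.

\bibitem{CCFM}
M.~Charikar, C.~Chekuri, T.~Feder, and R.~Motwani.
Incremental clustering and dynamic information retrieval.
\emph{SIAM J. Comput.}, 33:1417--1440, 2004.

\bibitem{DS}
M.~Dupr\'e la Tour and D.~Saulpic.
Faster and simpler greedy algorithm for $k$-median and $k$-means.
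arXiv:2407.11217, 2024.

\bibitem{Fan}
C.~Fan.
Dynamic $k$-median with worst-case update time and recourse.
arXiv:2611.17296, 2026.

\bibitem{FLNS}
H.~Fichtenberger, S.~Lattanzi, A.~Norouzi-Fard, and O.~Svensson.
Consistent $k$-clustering for general metrics.
In \emph{SODA}, 2021. arXiv:2011.06888.

\bibitem{GKLX}
X.~Guo, J.~Kulkarni, S.~Li, and J.~Xian.
Consistent $k$-median: Simpler, better and robust.
In \emph{AISTATS}, 2021. arXiv:2008.06101.

\bibitem{LV}
S.~Lattanzi and S.~Vassilvitskii.
Consistent $k$-clustering.
In \emph{ICML}, pages 1975--1984, 2017.

\bibitem{MP}
R.~R. Mettu and C.~G. Plaxton.
The online median problem.
\emph{SIAM J. Comput.}, 32(3):816--832, 2003.

\bibitem{Meyerson}
A.~Meyerson.
Online facility location.
In \emph{FOCS}, 2001.

\bibitem{MNP}
B.~Moseley, H.~Newman, and K.~Pruhs.
Online $k$-median with consistent clusters.
arXiv:2303.15379, 2023.

\end{thebibliography}

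\end{document}
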